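\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\gen}[1]{\langle #1\rangle}

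\title{Determinantal curves of sum-rank metric codes and applications to the length of MSRD codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically the largest number of blocks of a maximum sum-rank distance (MSRD) code with square blocks. For every $n\ge2$ there is a constant $\gamma_n$ such that every $\Fq$-linear MSRD code in $M_n(\Fq)^t$ with minimum distance $3\le d\le tn-1$ satisfies $t\le q+\gamma_n\sqrt q$. Linearized Reed--Solomon codes reach $t=q-1$, while the bound previously known for all distances was about $2q$. This proves the sum-rank analogue of the MDS conjecture in asymptotic form, in every characteristic and without assuming linearity over $\F_{q^n}$. The main tool is a rigidity theorem with no counterpart in the Hamming metric: the determinants of the blocks of a long MSRD code lie on an algebraic curve of almost minimal degree.
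\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent\textbf{Context.} How long can a code meeting the Singleton bound be? In the Hamming metric, the MDS conjecture predicts that a nontrivial maximum distance separable code over $\Fq$ has length at most $q+1$, with two exceptions in even characteristic. For linear codes it was proved over prime fields by Ball \cite{Ball}, and recently in even characteristic by Chen and Huang \cite{CH} and for a large range of dimensions in odd characteristic by Fan \cite{Fan1}; see \cite{BL} for its history. In the rank metric there is no restriction, since optimal codes exist for all parameters \cite{Del,Gab}.

\medskip
The \emph{sum-rank metric} contains both settings. It is defined on the space $M_n(\Fq)^t$ of $t$-tuples of $n\times n$ matrices by
\[
\mathrm d_{\mathrm{srk}}(X,Y)=\sum_{i=1}^t\rk(X_i-Y_i).
\]
An $\Fq$-subspace of minimum distance $d$ has dimension at most $n(tn-d+1)$, and it is called a \emph{maximum sum-rank distance (MSRD) code} when equality holds. The first examples were the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP}, which exist for every $d$ as soon as $t\le q-1$. Neri \cite{Neri} twisted them, obtaining codes that need not be linear over $\F_{q^n}$. Neri and Santonastaso \cite{NS} then placed these constructions in a general skew polynomial framework, found new families, and computed how many blocks each family can have. None of these constructions goes beyond $q-1$ blocks over $\Fq$.

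\medskip
For $d\le2$ and for $d=tn$ the number of blocks is unbounded. For the other distances, Byrne, Gluesing-Luerssen and Ravagnani \cite{BGR} combined sphere packing with duality to bound $t$. Their bound is close to $q$ when the rate is close to $0$ or $1$, but it grows to about $2q$ at rate $1/2$. Further restrictions were obtained from eigenvalues \cite{AKR}, support distributions \cite{Fan2} and projections of linear sets \cite{AZ}. To our knowledge, none of them removes the factor $2$. Astore and Zullo \cite{AZ} and Mart\'inez-Pe\~nas \cite{MP2} have proposed a sum-rank analogue of the MDS conjecture. For square blocks of size $n\ge2$, it predicts that linearized Reed--Solomon codes are the longest, apart from exceptions of very small dimension or codimension.

\bigskip
\noindent\textbf{Our contribution.} We prove this prediction asymptotically, for all $\Fq$-linear codes and uniformly in the minimum distance.

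\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $\gamma_n$ such that, for every prime power $q$, every $\Fq$-linear MSRD code in $M_n(\Fq)^t$ with minimum distance $3\le d\le tn-1$ satisfies
\[
t\le q+\gamma_n\sqrt q .
\]
\end{theorem}

Hence, for fixed $n\ge2$, the largest number of blocks is $(1+o(1))q$, and linearized Reed--Solomon codes are asymptotically optimal at every rate.

The proof does not use any result on the MDS conjecture. It rests on a rigidity property of square matrices. For a code $C$, let $D_i(c)=\det(c_i)$ be the determinant of the $i$-th block of a codeword $c$. It is a form of degree $n$ on $C$, and it defines a point $[D_i]$ of the projective space $\PP(\Sym^nC^*)$.

\begin{theorem}\label{thm:curve}
For every $n\ge2$ there is a constant $A=A(n)$ with the following property. For every $k\ge 2^{n^4}+A+3$ there is $b=b(n,k)$ such that, if $C\subseteq M_n(\Fq)^t$ is an $\Fq$-linear MSRD code of dimension $nk$ with $t>b$, then all but at most $b$ of the points $[D_i]$ lie on a geometrically irreducible curve over $\Fq$ of degree at most $k+A$.
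\end{theorem}

Any $k$ of the forms $D_i$ are linearly independent, so the degree cannot be smaller than $k-1$. Note that $t$ need not be comparable with $q$. For $n=1$ nothing similar is true, since points chosen at random over a large field form an arc.

The idea is the following. Any $k$ of the hypersurfaces $D_i=0$ meet in a variety of large dimension with no nonzero rational point. Over a large field, no geometric component of this variety can be defined over the ground field, so each set of $k$ blocks produces a nontrivial field extension. If the blocks moved in a family of dimension two, then $k+1$ of them would give $k+1$ distinct subextensions of an extension of degree at most $n^4$. This is impossible for large $k$. To pass to Theorem \ref{thm:main}, where $k$ may be as large as $tn/2$, we shorten the code to bounded dimension. We show that the blocks lost in shortening still occupy their own points on the curve, and we apply the Hasse--Weil bound.

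The use of the Lang--Weil bound to force a determinant to split goes back to Menichetti's work on semifields \cite{Men}, and the passage from arcs to algebraic curves goes back to Segre; see \cite{BL}. We also borrow an argument of Fedder \cite{Fed}, a count of tangent spaces in the style of Terracini's lemma, and the use of ultraproducts to obtain uniform bounds \cite{Ax,BGT}.

We do not prove the exact bound $t\le q-1$, and our constants are not explicit. Codes that are linear only over a proper subfield of the field of entries, such as those of \cite{NS} with $s>1$, are not covered.

\bigskip
\noindent\textbf{Outline.} Section \ref{sec:prel} collects the facts we need on MSRD codes, determinantal forms and ultraproducts. In Section \ref{sec:dim} we show that the determinants move in a one-dimensional family. In Section \ref{sec:deg} we bound the degree of this family and prove Theorem \ref{thm:curve}. Section \ref{sec:length} contains the proof of Theorem \ref{thm:main}.

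\section{Preliminaries}\label{sec:prel}

Throughout the paper, $n\ge2$ is fixed, and $\cork X=n-\rk X$ for an $n\times n$ matrix $X$. Dimensions, degrees and components of algebraic sets are taken over an algebraically closed field, unless we say otherwise. Linear maps and forms are extended to larger fields without change of notation.

\subsection{MSRD codes and their blocks}

It is convenient to view the blocks as linear maps, and to allow infinitely many of them.

\begin{definition}
An \textbf{MSRD system} of \textbf{parameter} $k\ge1$ over a field $F$ consists of an $F$-vector space $C$ of dimension $nk$ and of linear maps $\varphi_i\colon C\to M_n(F)$, indexed by a set $S$ with $n|S|\ge k$, such that
\begin{equation}\label{eq:msrd}
\sum_{i\in S}\cork\varphi_i(c)\le k-1\qquad\text{for every nonzero }c\in C.
\end{equation}
The elements of $S$ are the \textbf{blocks}. We put $D_i=\det\circ\,\varphi_i$, and we denote by $V_i\subseteq C^*$ the span of the entries of $\varphi_i$.
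\end{definition}

An MSRD code in $M_n(F)^t$ of minimum distance $d$ is the same thing as an MSRD system with $t$ blocks and parameter $k=tn-d+1$.

\begin{lemma}\label{lem:short}
Let $U=(U_i)_{i\in S}$ be a family of subspaces of $F^n$ with $a=\sum_i\dim U_i\le k$. The evaluation map $C\to\bigoplus_i\Hom(U_i,F^n)$ is surjective, so its kernel $C_U$ has dimension $n(k-a)$. If $a<k$ and at least $(k-a)/n$ of the $U_i$ are zero, then $C_U$, with the blocks for which $U_i=0$, is an MSRD system of parameter $k-a$.
\end{lemma}

\begin{proof}
For the first claim we may enlarge the $U_i$ and assume $a=k$. The map is then injective by \eqref{eq:msrd}, and both spaces have dimension $nk$. The second claim follows from \eqref{eq:msrd}.
\end{proof}

We call $C_U$ a \textbf{shortening} of the system.

\begin{lemma}\label{lem:basic}
The following hold for an MSRD system of parameter $k\ge n$.
\begin{enumerate}
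\item Each $\varphi_i$ is surjective, and any $\lfloor k/n\rfloor$ of the spaces $V_i$ are independent. Hence, over any extension of $F$, a space of linear forms of dimension $r<\lfloor k/n\rfloor$ meets at most $r$ of the $V_i$ nontrivially.
\end{enumerate}
The following holds for every $k$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The determinants of $k$ distinct blocks are linearly independent, and they have no common zero in $C\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:short} with $U_i=F^n$ on the chosen blocks. For (2), the absence of common zeros is \eqref{eq:msrd}. Choose a line $U_i$ for $k-1$ of the blocks. At a nonzero element of $C_U$ these $k-1$ determinants vanish and the last one does not. This proves independence.
\end{proof}

The next statement is essentially the bound of \cite[Section VI]{BGR}. We include its proof.

\begin{proposition}\label{prop:count}
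An MSRD system over $\Fq$ with $t$ blocks and parameter $k\ge2$ satisfies $t\le q-1+\lceil (k-2)/n\rceil$.
\end{proposition}

\begin{proof}
Shortening in $\lceil(k-2)/n\rceil$ blocks reduces us to the case $k=2$. Each choice of a block $i$ and of a line $U_i\subseteq\Fq^n$ gives a subspace of $C$ of dimension $n$, and any two of these subspaces meet trivially. Hence $t(q^n-1)^2/(q-1)\le q^{2n}-1$, which gives $t<q$ because $n\ge2$.
\end{proof}

\begin{lemma}\label{lem:codim}
In an MSRD system over $\Fq$, the common zero set of the determinants of $k$ distinct blocks has codimension $k$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_k$ be these forms, in the variables $x_1,\dots,x_N$, where $N=nk$. The polynomial $\prod_i(1-D_i^{q-1})$ has degree $N(q-1)$, and its values on $\Fq^N$ sum to $1$ by Lemma \ref{lem:basic}(2). As in the Chevalley--Warning theorem, the monomial $(x_1\cdots x_N)^{q-1}$ must occur in $f=\prod_iD_i^{q-1}$. Thus $f\notin(x_1^q,\dots,x_N^q)$.

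We now argue as in \cite{Fed}. Suppose that a minimal prime $\mathfrak p$ of $(D_1,\dots,D_k)$ has height $h<k$, and let $\mathfrak p^{[q]}$ be the ideal generated by the $q$-th powers of its elements. In the localization at $\mathfrak p$, the ideal $\mathfrak p$ has $h$ generators, so $f\in\mathfrak p^{k(q-1)}\subseteq\mathfrak p^{[q]}$ there. Since the Frobenius map of a polynomial ring is flat, $\mathfrak p^{[q]}$ is $\mathfrak p$-primary. Hence $f\in\mathfrak p^{[q]}$ before localizing. But $\mathfrak p$ is homogeneous, so $\mathfrak p^{[q]}\subseteq(x_1^q,\dots,x_N^q)$, a contradiction.
\end{proof}

\begin{example}\label{ex:lrs}
Let $R=\F_{q^n}[x;\sigma]$, where $\sigma$ is the $q$-Frobenius. For $\lambda\in\Fq^*$ we have $R/R(x^n-\lambda)\cong M_n(\Fq)$. The linearized Reed--Solomon code is the space of all $a\in R$ of degree less than $k$, with these quotient maps as blocks; see \cite{MP,NS}. The reduced norm of $a$ is a polynomial $\sum_{j<k}N_j(a)y^j$ in $y=x^n$, and the determinant of the block indexed by $\lambda$ is $\sum_{j<k}N_j\lambda^j$. So the points $[D_\lambda]$ lie on a rational curve of degree at most $k-1$. For the $\Fq$-linear twisted codes of \cite{Neri}, whose elements have degree at most $k$, the same argument gives degree at most $k$. \hfill$\lozenge$
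\end{example}

\subsection{Determinantal forms}

Let $C$ be a vector space over an algebraically closed field. We say that $f$ is a \textbf{form in} $V\subseteq C^*$ if $f\in\Sym^nV$. If $V\cap V'=0$, then restriction to the common kernel of any subspace of $V'$ is injective on the forms in $V$.

Let $\varphi\colon C\to M_n$ be surjective. The form $\det\circ\,\varphi$ is irreducible. If it is a form in $V$, then $V$ contains all the entries of $\varphi$, because $\det(X+Y)=\det X$ for all $X$ forces $Y=0$. Let $\Det$ be the set of all the forms $\det\circ\,\varphi$ with $\varphi$ surjective. It is a cone and a single orbit of $\GL(C)$, so it is smooth and open in its closure.

\begin{lemma}\label{lem:tangent}
Let $\varphi$ be surjective, and let $\widehat\Theta$ be a closed subset of the closure of $\Det$ that contains $D=\det\circ\,\varphi$. Every tangent vector to $\widehat\Theta$ at $D$ has the form
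\[
f(c)=\tr\big(\adj(\varphi(c))\,\xi(c)\big)
\]
for some linear map $\xi\colon C\to M_n$. In particular, $f$ is a form in the entries of $\varphi$ and $\xi$, and $f(c)=0$ whenever $\cork\varphi(c)\ge2$.
\end{lemma}

\begin{proof}
The displayed forms make up the image of the differential of $\varphi\mapsto\det\circ\,\varphi$. Its kernel is the space of linear syzygies among the $(n-1)$-minors of a generic $n\times n$ matrix. By the Gulliksen--Neg{\aa}rd resolution, which is valid in every characteristic \cite[Section 2.D]{BV}, this kernel has dimension $2n^2-2$. The fibre through $\varphi$ contains all the maps $P\varphi Q$ with $\det P\det Q=1$, so it has dimension at least $2n^2-2$. Hence the rank of the differential is at least $\dim\Det$, and its image is the whole tangent space of $\Det$ at $D$. This contains the tangent space of $\widehat\Theta$.
\end{proof}

\subsection{Limit systems}

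Consider a sequence of MSRD systems over finite fields $\F_{q_\nu}$, with the same parameter $k\ge2$ and with $|S_\nu|\to\infty$. By Proposition \ref{prop:count}, $q_\nu\to\infty$. Let $F$ be the ultraproduct of the fields $\F_{q_\nu}$ along a nonprincipal ultrafilter. The field $F$ is infinite and perfect. By the Lang--Weil bound, every geometrically irreducible variety over $F$ has a dense set of $F$-points \cite{Ax}.

By {\L}o\'s's theorem, the ultraproduct of the given systems is an MSRD system of parameter $k$ over $F$ with infinitely many blocks. We call it a \textbf{limit system}. A shortening of a limit system to parameter at least $2$ is again a limit system.

We use the standard transfer principle for algebraic sets in a fixed affine or projective space; see \cite[Appendix A]{BGT}. Curves of bounded degree are defined by equations of bounded degree. For sets defined by such equations, dimension, degree and geometric irreducibility are first-order conditions on the coefficients. These properties therefore pass in both directions between the limit and almost all terms of the sequence. In particular, Lemma \ref{lem:codim} holds for limit systems.

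\section{The determinants move along a curve}\label{sec:dim}

This section contains the core of the argument. Put $k_1=2^{n^4}$, and note that $\lfloor k_1/n\rfloor>3n^4$.

\begin{theorem}\label{thm:dim}
In a limit system of parameter $k\ge k_1$, the Zariski closure of $\{[D_i]:i\in S\}$ has dimension one.
\end{theorem}

The set is infinite by Lemma \ref{lem:basic}(2). We assume that its closure has dimension at least two, and we work towards a contradiction until the end of the proof in Section \ref{sec:proofdim}.

\subsection{The family of blocks}

Put $N=nk$. Consider the closure of $\{\varphi_i:i\in S\}$ in $\Hom(C,M_n)$. Each of its components is the closure of a set of $F$-points, so it is defined over $F$. One of them has an image of dimension at least two under $s\mapsto[\det\circ\, s]$. Let $\Gamma$ be the open set of surjective maps in this component, and discard the blocks outside $\Gamma$. Tuples of distinct blocks are then dense in every power of $\Gamma$.

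Put $g=\dim\Gamma$ and $D_s=\det\circ\, s$ for $s\in\Gamma$. Let $\Theta$ be the closure of $\{[D_s]:s\in\Gamma\}$, so that $\dim\Theta\ge2$. Let $W$ be the span of the forms $D_s$, and let $\Bs$ be their common zero set. By Lemma \ref{lem:codim},
\begin{equation}\label{eq:Bs}
\dim\Bs\le N-k.
\end{equation}

\begin{lemma}\label{lem:W}
We have $\dim W\ge k+n^2+1$.
\end{lemma}

\begin{proof}
The cone over $\Theta$ has dimension at least three. For each block $i$, choose a three-dimensional subspace $T_i\ni D_i$ of its tangent space at $D_i$. Then $T_i\subseteq W$. By Lemma \ref{lem:tangent}, $T_i$ consists of forms in a space $V_i'\supseteq V_i$ of dimension at most $3n^2$.

Put $j=n^2+1$. By Lemma \ref{lem:basic}(1) we can choose blocks, which we label $1,\dots,j$, such that $V_r\cap(V_1'+\dots+V_{r-1}')=0$ for every $r$. It follows that $V_r'\cap(V_{r+1}+\dots+V_j)=0$. Restriction to the common kernel of $\varphi_{r+1},\dots,\varphi_j$ is therefore injective on $T_r$, and it kills $T_{r+1},\dots,T_j$. Hence the sum $T_1+\dots+T_j$ is direct, of dimension $3j$.

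Now shorten by a two-dimensional subspace $U_r$ in each of the blocks $1,\dots,j$. All the $T_r$ vanish on $C_U$, by Lemma \ref{lem:tangent}. The restriction of $W$ to $C_U$ has dimension at least $k-2j$, by Lemmas \ref{lem:short} and \ref{lem:basic}(2). Thus $\dim W\ge3j+(k-2j)=k+j$.
\end{proof}

\subsection{Common zeros of generic blocks}

We work with generic points in a large algebraically closed field $\Omega\supseteq F$. For tuples $a,a'$, we write $\td(a/a')$ for the transcendence degree of $F(a,a')$ over $F(a')$, and $\td(a)$ for that of $F(a)$ over $F$. For a subfield $L$ of $\Omega$, we write $L\gen a$ for the perfect closure of $L(a)$.

Recall the following fact. If $L$ is perfect and $E$ is the algebraic closure of $L$ in $L\gen a$, then the locus of $a$ over $L$ has exactly $[E:L]$ geometric components. When $E=L$, the extension $L\gen a/L$ is regular.

For $s=(s_1,\dots,s_j)\in\Gamma^j$ and $c\in C\otimes\Omega$, put
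\[
Z_s=\{c:D_{s_1}(c)=\dots=D_{s_j}(c)=0\},\qquad \Gamma_c=\{s\in\Gamma:D_s(c)=0\}.
\]
If $c\notin\Bs$, then every component of $\Gamma_c$ has dimension $g-1$. So, if $s$ is generic in $\Gamma^j$ and $c\in Z_s\setminus\Bs$, then
\begin{equation}\label{eq:count}
jg+\td(c/s)=\td(c)+\td(s/c)\le N+j(g-1),\qquad\text{that is,}\qquad\td(c/s)\le N-j.
\end{equation}

\begin{lemma}\label{lem:fibre}
If $c$ is generic in $C$, then $\Gamma_c$ is nonempty and geometrically irreducible.
\end{lemma}

\begin{proof}
Take $s$ generic in $\Gamma$ and a generic point of $Z_s$. This point is not in $\Bs$, by \eqref{eq:Bs}. Equality holds in \eqref{eq:count}, so the point is generic in $C$. Hence $\Gamma_c\neq\emptyset$.

Let $s,s'$ be generic points of two components of $\Gamma_c$, possibly the same, chosen independently over $\overline{F(c)}$. Then $\td(c,s)=N+g-1$ and $\td(c/s)\le N-1$, so $s$ is generic in $\Gamma$. Also, $\td(c,s,s')=N+2g-2$.

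Suppose that $(s,s')$ is not generic in $\Gamma^2$. Then $\td(c/s,s')\ge N-1$, so the irreducible hypersurfaces $Z_s$ and $Z_{s'}$ coincide, and $[D_s]=[D_{s'}]$. By independence, this point is algebraic over $F(c)$. This gives
\[
g-1=\td(s/c)\le\td(s/[D_s])=g-\dim\Theta,
\]
which is false. So $(s,s')$ is generic in $\Gamma^2$.

By Lemma \ref{lem:basic}(1) and density, the entries of $s$ and $s'$ are then linearly independent. Thus $Z_{(s,s')}$ is geometrically irreducible of dimension $N-2$, and $c$ is a generic point of it. Hence all the triples $(c,s,s')$ obtained in this way are conjugate over $\overline F$. An automorphism fixing $\overline F(c)$ permutes the components of $\Gamma_c$. It cannot take a pair of generic points of one component to a pair of generic points of two different components. So there is only one component.
\end{proof}

We call $(c;s_1,\dots,s_j)$ a \textbf{generic configuration} if $c$ is generic in $C$ and $s_1,\dots,s_j$ are independent generic points of $\Gamma_c$ over $F\gen c$. Permuting or omitting some of the $s_i$ preserves this property. By Lemma \ref{lem:fibre}, any two generic configurations of the same length are conjugate over $F$, and
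\begin{equation}\label{eq:regular}
F\gen{c,s_1,s_2,\dots,s_j}\ \text{ is regular over }\ F\gen{c,s_2,\dots,s_j}.
\end{equation}

\begin{lemma}\label{lem:conj}
Let $s$ be generic in $\Gamma^j$. The components of $Z_s$ that are not contained in $\Bs$ have dimension $N-j$ and are conjugate over $F\gen s$. If $c$ is a generic point of one of them, then $(c;s)$ is a generic configuration.
\end{lemma}

\begin{proof}
Every component has dimension at least $N-j$, so equality holds in \eqref{eq:count}. This says that $(c;s)$ is a generic configuration. Conjugacy follows from the conjugacy of generic configurations.
\end{proof}

For $s\in\Gamma^j$ and $u\in(\PP^{n-1})^j$, let $C_u$ be the linear space defined by $s_i(c)u_i=0$ for all $i$.

\begin{lemma}\label{lem:prime}
Let $s$ be generic in $\Gamma^{k-1}$. The forms $D_{s_1},\dots,D_{s_{k-1}}$ generate a prime ideal over $\Omega$. If $u$ is generic over $F(s)$, then $\dim C_u=n$. A generic point $c$ of $C_u$ is a generic point of $Z_s$, and each $s_i(c)$ has corank one.
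\end{lemma}

\begin{proof}
Take $k-1$ distinct blocks, a rational tuple $u$, and a nonzero rational $c\in C_u$. Lemma \ref{lem:short} gives $\dim C_u=n$, and \eqref{eq:msrd} shows that each $\varphi_i(c)$ has corank one. The differential of $D_i$ at $c$ is then a nonzero linear combination of the $n$ entries of $\varphi_i(\cdot)u_i$. By Lemma \ref{lem:short}, these $k-1$ differentials are independent.

The triples $(s,u,c)$ with $\dim C_u=n$ and $c\in C_u$ form a vector bundle over an open subset of $\Gamma^{k-1}\times(\PP^{n-1})^{k-1}$. The properties just checked are open, so they hold for a generic triple. For such a triple, $c$ determines $u$, so
\[
\td(c/s)=(k-1)(n-1)+n=N-k+1,
\]
and $F\gen{s,c}=F\gen{s,u,c}$ is regular over $F\gen s$. Thus the locus of $c$ over $F\gen s$ is geometrically irreducible of dimension $N-k+1$.

By \eqref{eq:Bs}, no component of $Z_s$ lies in $\Bs$. By Lemma \ref{lem:conj}, the locus of $c$ is a component and all components are conjugate, so it is the only one. The scheme defined by the $k-1$ forms is an irreducible complete intersection which is generically smooth. It is therefore reduced.
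\end{proof}

\begin{lemma}\label{lem:nonbase}
If $s$ is generic in $\Gamma^{k+1}$, then $Z_s\not\subseteq\Bs$.
\end{lemma}

\begin{proof}
Let $Y=Z_{(s_1,\dots,s_{k-1})}$. By Lemma \ref{lem:prime}, the elements of $W$ vanishing on $Y$ form a space of dimension $k-1$. So $W$ defines a map $\phi\colon Y\setminus\Bs\to\PP^r$ with $r=\dim W-k$, and the closure $X$ of its image spans $\PP^r$. By Lemma \ref{lem:W}, $r>n^2$.

We claim that $Y$ contains a curve $c(x)$, parametrized by polynomials of degree at most $n$, on which $\phi$ is generically defined and not constant. If $\phi$ is not constant on a generic space $C_u$, a line in $C_u$ will do. Otherwise $\phi$ is a function of $u$ alone, and it depends on some $u_i$, say $u_1$. Fix generic $u_2,\dots,u_{k-1}$, and let $u_1=a+xa'$ move along a generic line. On the space of dimension $2n$ cut out by $u_2,\dots,u_{k-1}$, the condition $s_1(c)u_1=0$ is a system of $n$ independent linear equations whose coefficients have degree at most one in $x$. By Cramer's rule, its solutions are spanned by vectors of degree at most $n$ in $x$. A generic combination of them is the required curve.

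If $X$ were a curve, it would be parametrized by $\phi(c(x))$ and would have degree at most $n^2$. But an irreducible curve spanning $\PP^r$ has degree at least $r$. Hence $\dim X\ge2$.

Choose a proper closed subset $X_0\subset X$ such that $X\setminus X_0$ lies in the image of $\phi$. The forms $D_s$ span $W$, so the hyperplanes of $\PP^r$ that they define have no common point. A generic one therefore contains no prescribed irreducible set. Let $H,H'$ be the hyperplanes given by $s_k$ and $s_{k+1}$. Then $X\cap H\cap H'$ has dimension $\dim X-2\ge0$, while $X_0\cap H\cap H'$ is empty or has smaller dimension. So $H\cap H'$ meets the image of $\phi$, as required.
\end{proof}

\subsection{Counting field extensions}\label{sec:proofdim}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $s=(s_0,\dots,s_k)$ be generic in $\Gamma^{k+1}$. By Lemmas \ref{lem:nonbase} and \ref{lem:conj}, there is $c$ such that $(c;s)$ is a generic configuration. For $I\subseteq\{0,\dots,k\}$, put $L_I=F\gen{s_i:i\in I}$, and let $E_I$ be the algebraic closure of $L_I$ in $L_I\gen c$. When $I=\{0,\dots,k\}$ we write $L$ and $E$. Note that $L_I(c)$ has transcendence degree $N-|I|$ over $L_I$.

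\medskip
\noindent\emph{Step 1: if $|I|=k-1$, then $E_I=L_I$.} Indeed, $c$ is a generic point of the geometrically irreducible variety of Lemma \ref{lem:prime}.

\medskip
\noindent\emph{Step 2: if $|I|=k$, then $E_I\ne L_I$.} Suppose otherwise. The locus of $(c,(s_i)_{i\in I})$ over $F$ then maps to $\Gamma^k$ with a geometrically irreducible generic fibre of dimension $N-k>0$. The fibres over a dense open set have the same properties \cite[9.7.7]{EGA}. This open set contains a tuple of $k$ distinct blocks. The fibre over that tuple has a nonzero $F$-point, contradicting Lemma \ref{lem:basic}(2).

\medskip
\noindent\emph{Step 3: $[E:L]\le n^4$.} For $2\le i\le k$, let $u_i$ be the kernel of $s_i(c)$. By Lemma \ref{lem:prime}, $u_i$ is a point of $\PP^{n-1}$ defined over $L\gen c$, and $c$ lies in the space $C_u$ of dimension $n$. Hence
\[
\td(u/s)\ge(N-k-1)-n=(k-1)(n-1)-2.
\]
A transcendence basis chosen among the $(k-1)(n-1)$ affine coordinates of $u$ omits at most two of them. So there is $J\subseteq\{2,\dots,k\}$ with $|J|=k-3$ such that $u'=(u_i)_{i\in J}$ is generic over $L$.

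Put $L'=L\gen{u'}\subseteq L\gen c$. Since $L'/L$ is regular, $[EL':L']=[E:L]$. The locus of $c$ over $L'$ therefore has at least $[E:L]$ geometric components. They are conjugate over $L'$ and have dimension
\[
(N-k-1)-(k-3)(n-1)=3n-4.
\]
They lie in the subset $Z'$ of the linear space $C_{u'}$ defined by the four forms $D_{s_i}$ with $i\notin J$.

We show that they are components of $Z'$. Let $c'$ be a generic point, over $\overline{L'}$, of a component of $Z'$ containing $c$. As $c$ is a specialization of $c'$, we have $c'\in Z_s\setminus\Bs$, and $s_i(c')$ has corank one for $i\in J$. Thus $u'$ is defined over $L(c')$. By \eqref{eq:count}, the component has dimension
\[
\td(c'/s)-(k-3)(n-1)\le3n-4,
\]
which proves the claim. By B\'ezout's theorem \cite[Example 12.3.1]{Ful}, $Z'$ has at most $n^4$ components. This proves Step 3.

\medskip
\noindent\emph{Step 4: the contradiction.} Let $E_j$ be the field $E_I$ for $I=\{0,\dots,k\}\setminus\{j\}$. The $k+1$ fields $E_jL$ lie between $L$ and $E$. A separable extension of degree at most $n^4$ has at most $2^{n^4}\le k$ intermediate fields. So two of them coincide, say $E_0L=E_1L$.

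Put $K=F\gen{s_2,\dots,s_k}$. Then $E_0$ is finite over $K\gen{s_1}$, and $E_1$ is finite over $K\gen{s_0}$. The fields $\overline{K(s_0)}$ and $\overline{K(s_1)}$ are linearly disjoint over $\overline K$. Hence every automorphism of $\overline{K(s_1)}$ over $\overline K\gen{s_1}$ extends to an automorphism of their compositum that fixes $\overline{K(s_0)}$. The extended automorphism fixes $E_1L$, so it fixes $E_0$. Therefore $E_0\subseteq\overline K\gen{s_1}$.

Since $K\gen{s_1}/K$ is regular, Galois theory gives $E_0=E'\,K\gen{s_1}$ for a finite extension $E'/K$. By Step 2, $E'\ne K$. On the other hand, $E'\subseteq F\gen{c,s_1,\dots,s_k}$, and $E'$ is algebraic over $K\gen c$. By \eqref{eq:regular}, $E'\subseteq K\gen c$. Step 1 now gives $E'=K$, a contradiction.
\end{proof}

\begin{remark}
Steps 1--4 use only the existence of the generic configuration. The hypothesis $n\ge2$ is essential in Lemma \ref{lem:W}. There, forcing corank two in one block lowers the parameter by two, but on a surface of blocks it kills three independent forms.
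\end{remark}

\section{The degree of the determinantal curve}\label{sec:deg}

We now make Theorem \ref{thm:dim} quantitative. Compactness gives a bound at the single parameter $k_1$, and we carry it to larger parameters by projection.

\begin{definition}
The \textbf{determinantal curve} $\Theta$ of a limit system of parameter $k\ge k_1$ is the union of the one-dimensional components of the closure of $\{[D_i]:i\in S\}$.
\end{definition}

We identify a block $i$ with the point $[D_i]$. All but finitely many blocks lie on $\Theta$, and each component of $\Theta$ contains infinitely many of them. So each component is defined over $F$. By Lemma \ref{lem:basic}(2), each component has degree at least $k-1$.

\begin{corollary}\label{cor:A}
There is a constant $A=A(n)$ such that $\deg\Theta\le A$ for every limit system of parameter $k_1$.
\end{corollary}

\begin{proof}
By transfer, it is enough to find $A$ such that the points $[D_i]$ of every MSRD system of parameter $k_1$ over a finite field lie on a possibly reducible curve of degree at most $A$. Suppose that, for every $\nu$, some system lies on no curve of degree at most $\nu$. Then $|S_\nu|>\nu$. By Theorem \ref{thm:dim}, the limit of these systems lies on a curve. By transfer, almost all of the systems lie on curves of the same degree, a contradiction.
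\end{proof}

\begin{lemma}\label{lem:proj}
A limit system of parameter $k>k_1$ has a shortening of parameter $k-1$ whose determinantal curve has degree $\deg\Theta-1$.
\end{lemma}

\begin{proof}
Every point of $\Theta$ is a form in some space of dimension $n^2$, since this is a closed condition. On each component of $\Theta$ choose a block $i$ which is a smooth point of $\Theta$, and call these blocks \emph{marked}. By Lemma \ref{lem:tangent}, the tangent line at a marked block $i$ consists of forms in a space $V_i'$ of dimension at most $2n^2$.

For a marked block $i$, let $\mathcal P_i$ be the set of points of $\Theta$ that are forms in some space of dimension $n^2$ meeting $V_i$ nontrivially. This set is closed and contains no block other than $i$, so it is finite. For each $P\in\mathcal P_i$, fix a space $V_P$ of dimension $n^2$ in which $P$ is a form. By Lemma \ref{lem:basic}(1), we can choose a block $l$, which is a smooth point of $\Theta$, such that $V_l$ meets all the spaces $V_i'$ and $V_i+V_P$ trivially. Let $f$ be a tangent form at $l$ that is not proportional to $D_l$.

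For $u\in\PP^{n-1}$, put $C_u=\{c:\varphi_l(c)u=0\}$. The points of $\Theta$ that vanish on $C_u$ for some $u$ form a closed set. It contains no block $j\ne l$, because $V_j\cap V_l=0$, so it is finite. The spaces $C_u$ cover the irreducible hypersurface $D_l=0$. Thus a form of degree $n$ that is not proportional to $D_l$ vanishes on $C_u$ only for $u$ in a proper closed set. As $F$ is infinite, there is a rational $u$ such that $f|_{C_u}\ne0$ and $[D_l]$ is the only point of $\Theta$ vanishing on $C_u$.

Restriction to $C_u$ is a linear projection, and its centre meets $\Theta$ only at $[D_l]$, with multiplicity one. It extends to a morphism $\pi$ on $\Theta$ with $\pi(l)=[f|_{C_u}]$, and the pullback of a hyperplane has degree $\deg\Theta-1$. The image of $\pi$ is the determinantal curve of the shortening $C_u$. It remains to show that $\pi$ is birational onto its image. The map $\pi$ is an immersion at each marked block $i$, because $V_i'\cap V_l=0$. So it suffices to show that $\pi(P)=\pi(i)$ implies $P=[D_i]$.

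First, $P\ne[D_l]$, since $f$ vanishes on $\ker\varphi_l\subseteq C_u$ and $D_i$ does not. Let $P$ be a form in $V$, with $\dim V=n^2$. The restrictions of $P$ and $D_i$ to $C_u$ are proportional and nonzero, and $\varphi_i$ is surjective on $C_u$. Hence $V_i\subseteq V+C_u^\perp$, where $C_u^\perp\subseteq V_l$ is the annihilator of $C_u$. Since $\dim C_u^\perp=n<n^2$, we get $V\cap V_i\ne0$, that is, $P\in\mathcal P_i$. Restriction to $C_u$ is injective on the forms in $V_i+V_P$, so $P=[D_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $A$ be as in Corollary \ref{cor:A}, and let $k\ge k_1+A+3$. Consider a limit system of parameter $k$. Applying Lemma \ref{lem:proj} $k-k_1$ times gives $\deg\Theta\le k+A$. Two components would have total degree at least $2k-2>k+A$, so $\Theta$ is geometrically irreducible.

Suppose that no constant $b$ works. For each $\nu$, choose a code with more than $\nu$ blocks such that every curve as in the statement misses more than $\nu$ of its points $[D_i]$. The determinantal curve of the limit system is defined over $F$, is geometrically irreducible, has degree at most $k+A$, and misses only finitely many blocks. Transferring it to almost all terms of the sequence gives a contradiction.
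\end{proof}

\section{The length of MSRD codes}\label{sec:length}

Theorem \ref{thm:curve} applies to a fixed parameter, while the parameter in Theorem \ref{thm:main} can grow with $q$. Shortening to a bounded parameter may remove half of the blocks, and this is the source of the factor $2$ in the earlier bounds. In this section we recover the removed blocks as rational points of the curve.

Let $C$ be a code as in Theorem \ref{thm:main}, with set of blocks $S$ and parameter $2\le k\le tn-2$. Its dual is an MSRD code of parameter $tn-k$; see \cite[Section VI]{BGR}. We may therefore assume that $k\le tn/2$. Put
\[
h=A+3,\qquad k_2=k_1+A+n+3,\qquad k_3=k_2+(h+3)n.
\]
These numbers depend only on $n$. If $k\le k_3$, the theorem follows from Proposition \ref{prop:count}. If $t$ is bounded in terms of $n$, there is nothing to prove. We assume from now on that $k>k_3$ and that $t$ is sufficiently large in terms of $n$.

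\subsection{Comparing the curves of different shortenings}

For $M\subseteq S$, put
\[
C_M=\{c\in C:\varphi_i(c)=0\text{ for all }i\in M\},\qquad k_M=k-n|M|.
\]
We call $M$ \textbf{admissible} if $k_2\le k_M\le k_3$. In this case $|M|\le t/2$, and $C_M$ is an MSRD system of parameter $k_M$ with at least $t/2$ blocks. Theorem \ref{thm:curve} gives a geometrically irreducible curve $\Theta_M$ over $\Fq$ that contains all but a bounded number of the points $[D_i|_{C_M}]$, $i\notin M$. By B\'ezout's theorem it is the only such curve. By Lemma \ref{lem:basic}(2), it spans a projective space of dimension at least $k_M-1$, and so
\begin{equation}\label{eq:deg}
k_M-1\le\deg\Theta_M\le k_M+A.
\end{equation}

Let $\psi_M\colon\X_M\to\Theta_M$ be the normalization. The genus of $\X_M$ and the number of singular points of $\Theta_M$ are at most $(k_3+A)^2$.

A block $l\notin M$ is \textbf{regular for $M$} if $[D_l|_{C_M}]$ is a smooth point of $\Theta_M$, and \textbf{irregular} otherwise. A regular block determines a point $P_M(l)\in\X_M(\Fq)$, and distinct regular blocks determine distinct points. We fix a constant $b$, depending only on $n$, such that every admissible set has at most $b$ irregular blocks.

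\begin{lemma}\label{lem:iso}
If $M\subseteq M'$ are admissible, restriction to $C_{M'}$ induces an isomorphism $\rho_{M,M'}\colon\X_M\to\X_{M'}$ over $\Fq$. These isomorphisms are compatible with composition. If $l\notin M'$ is regular for both $M$ and $M'$, then $\rho_{M,M'}(P_M(l))=P_{M'}(l)$.
\end{lemma}

\begin{proof}
It is enough to treat the case in which $M'$ has one more element than $M$. Restriction is a linear projection, and it is defined at every block outside $M'$. The image of $\Theta_M$ is an irreducible curve of bounded degree containing all but a bounded number of the blocks, so it is $\Theta_{M'}$. If the induced map has degree $e$, then \eqref{eq:deg} gives
\[
e\,(k_{M'}-1)\le k_{M'}+n+A.
\]
As $k_{M'}>n+A+2$, we get $e=1$. The other assertions follow from the definition of the map.
\end{proof}

The point $P_M(l)$ thus survives on the curve after the block $l$ has been removed. The next lemma shows that it rarely falls onto a given block.

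\begin{lemma}\label{lem:nucleus}
Let $M$ be admissible with $k_M\ge k_2+hn$, and let $l\notin M$. There are fewer than $h$ blocks $l'\ne l$, regular for $M$, such that
\begin{equation}\label{eq:nucleus}
\psi_{M'}\big(\rho_{M,M'}(P_M(l'))\big)=[D_l|_{C_{M'}}],\qquad\text{where }M'=M\cup\{l'\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $l_1,\dots,l_h$ are such blocks. The set $M''=M\cup\{l_1,\dots,l_h\}$ is admissible, and $D_l$ does not vanish on $C_{M''}$. Restricting \eqref{eq:nucleus} to $C_{M''}$, we see that the $h$ distinct points $\rho_{M,M''}(P_M(l_r))$ all lie over the point $[D_l|_{C_{M''}}]$ of $\Theta_{M''}$. Projection from this point gives a curve of degree at most $k_{M''}+A-h=k_{M''}-3$. But this curve spans a projective space of dimension at least $k_{M''}-2$, which is impossible.
\end{proof}

\subsection{Counting rational points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
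Choose $m$ such that $k_2+hn\le k-nm<k_2+(h+1)n$. Then $2\le m\le t/2$. All the subsets of $S$ of size $m$, $m-1$ or $m-2$ are admissible and satisfy the hypothesis of Lemma \ref{lem:nucleus}.

For a set $M$ of size $m$, define a partial map $\iota_M$ from $S$ to $\X_M(\Fq)$ by
\[
\iota_M(l)=\rho_{M\setminus\{l\},M}\big(P_{M\setminus\{l\}}(l)\big)\qquad\text{whenever $l$ is regular for $M\setminus\{l\}$.}
\]
This applies both to the blocks outside $M$ and to the blocks in $M$. We show that, for some $M$, the map $\iota_M$ is almost everywhere defined and almost injective. We use repeatedly that $\binom t{m-2}\le\binom t{m-1}\le\binom tm$.

The number of pairs $(M,l)$ for which $\iota_M(l)$ is undefined is at most $b\binom tm$ for $l\notin M$, and at most $b\binom t{m-1}$ for $l\in M$. So, on average over $M$, the map $\iota_M$ is undefined on at most $2b$ blocks.

Call $\{l,l'\}$ a \emph{collision} for $M$ if $l\ne l'$ and $\iota_M(l)=\iota_M(l')$. Given a collision, put $M_0=M\setminus\{l,l'\}$. If $l'$ is regular for $M_0$, then Lemma \ref{lem:iso} gives
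\begin{equation}\label{eq:iota}
\iota_M(l')=\rho_{M_0,M}(P_{M_0}(l')),
\end{equation}
and the same holds for $l$. Since $\rho_{M_0,M}$ is injective, the two blocks cannot both be regular for $M_0$. Say that $l$ is irregular for $M_0$. As $l$ is regular for $M\setminus\{l\}$, we must have $l'\in M$ and $M\setminus\{l\}=M_0\cup\{l'\}$. If $l'$ is regular for $M_0$, then \eqref{eq:iota} and the injectivity of $\rho_{M\setminus\{l\},M}$ give
\[
\rho_{M_0,M\setminus\{l\}}(P_{M_0}(l'))=P_{M\setminus\{l\}}(l).
\]
Thus \eqref{eq:nucleus} holds for $M_0$, $l$ and $l'$.

For a given $M_0$, there are therefore at most $b$ choices for $l$. By Lemma \ref{lem:nucleus}, there are then at most $b+h$ choices for $l'$. The set $M$ is $M_0\cup\{l'\}$ if $|M_0|=m-1$, and it is $M_0\cup\{l,l'\}$ if $|M_0|=m-2$. The total number of collisions, over all $M$, is hence at most
\[
\left(\binom t{m-1}+\binom t{m-2}\right)b(b+h)\le2b(b+h)\binom tm.
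\]

It follows that, for some $M$, the image of $\iota_M$ has at least $t-2b-2b(b+h)$ points. By the Hasse--Weil bound,
\[
t-2b-2b(b+h)\le|\X_M(\Fq)|\le q+1+2(k_3+A)^2\sqrt q.
\]
The constants $b$, $h$, $k_3$ and $A$ depend only on $n$, and the theorem follows.
\end{proof}

Together with the existence of linearized Reed--Solomon codes \cite{MP}, this determines the maximum length to first order.

\begin{corollary}
Fix $n\ge2$. Let $t_n(q)$ be the largest $t$ for which $M_n(\Fq)^t$ contains an $\Fq$-linear MSRD code with $3\le d\le tn-1$. For $q\ge3$,
\[
q-1\le t_n(q)\le q+\gamma_n\sqrt q.
\]
In particular, $t_n(q)/q\to1$ as $q\to\infty$. The same holds for $\F_{q^n}$-linear codes.
\end{corollary}

\begin{remark}
The term $\sqrt q$ comes only from the genus of $\X_M$. If this curve is rational, the proof gives $t\le q+O_n(1)$. The curves in Example \ref{ex:lrs} are rational, and we do not know whether positive genus can occur.
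\end{remark}

\end{document}
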